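# A short proof that Hurwitz stacks are smooth and proper

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bertin and Romagny that the compactified Hurwitz stacks of tame Galois covers are smooth and proper Deligne–Mumford stacks. Inside the stack of all group actions on stable curves, stability of the action and the Hurwitz datum are both given by equivariant Euler characteristics. They are therefore locally constant. The action at a node is examined only over a field, never in a family.

## 1. The theorem

Let $G$ be a finite group of order $N$. Let $\zeta$ be a primitive $N$-th root of unity, $\mu=\langle\zeta\rangle$ and $\Lambda=\mathbb Z[1/N,\zeta]$. We work over $\Lambda$, which is finite étale over $\mathbb Z[1/N]$. As in [BR], $\zeta$ is adjoined so that characters can be named. The letter $k$ denotes an algebraically closed field over $\Lambda$, and we identify $\mu_N(k)$ with $\mu$.

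Fix $g,n$ with $2g-2+n>0$. Let $\mathcal M=[\overline{\mathcal M}_{g,n}/S_n]$ be the stack of stable pairs $(C,D)$, where $C$ is a nodal curve of genus $g$ and $D$ is an étale divisor of degree $n$ in its smooth locus. A **$G$-curve** over a scheme $S$ is a pair $(C,D)\in\mathcal M(S)$ with an action of $G$ that is faithful on every geometric fibre. Giving a $G$-curve is the same as giving the $G$-cover $C\to C/G$ with its marking.

**Stable actions.** Let $p$ be a node of a $G$-curve over $k$, with completed local ring $k[[x,y]]/(xy)$. An element $s$ of the stabilizer $G_p$ acts on the cotangent space by
$$(x,y)\mapsto(ax,by)\qquad\text{or}\qquad(x,y)\mapsto(ay,bx).$$
Put $\epsilon_p(s)=1$ in the first case, $\epsilon_p(s)=-1$ in the second, and $\tau_p(s)=ab$ in both. These are characters of $G_p$. The node is **balanced** if $\tau_p=1$. The action is **stable** if all nodes are balanced. The determinant is $\epsilon_p\tau_p$, so this is [BR, Définition 4.4].

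An automorphism of order dividing $N$ of a smooth connected curve is the identity if it fixes a point and a nonzero cotangent vector there: average a uniformizer. Now suppose the action is stable and $s$ is the identity on one component. Since $ab=1$ at each node, $s$ is the identity on the adjacent components, and so $s=1$. Hence, for a stable action:

- each $s\ne1$ has finitely many fixed points;
- the stabilizer $G_z$ of a smooth point $z$ is cyclic and acts on the cotangent line by an injective character $\theta_z$;
- an element that exchanges the branches of a node has order 2.

**The Hurwitz datum.** Consider pairs $(H,\theta)$, with $H\subset G$ cyclic and $\theta:H\to\mu$ an injective character. Write $[H,\theta]$ for the conjugacy class of a pair. For a stable action and $H\neq1$, put
$$r(H,\theta)=\#\{\text{smooth }z:(G_z,\theta_z)=(H,\theta)\}+2\,\#\{\text{nodes whose branches a generator of }H\text{ exchanges}\}.$$
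The **Hurwitz datum** and the **type of the marking** are the formal sums
$$\xi=\sum_{(H,\theta),\,H\ne1}\frac{|H|}{N}\,r(H,\theta)\,[H,\theta],\qquad\qquad \eta=\sum_{z\in D/G}[G_z,\theta_z].$$
The function $r$ is invariant under conjugation, so $\xi$ and $r$ determine each other.

For smooth $C$, the datum $\xi$ is the usual sum over the ramified orbits. For nodal $C$, Bertin and Romagny prescribe $\xi$ through the pluricanonical representations, or through a smoothing. Corollaries 5 and 6 show that these definitions agree with ours.

> **Theorem** ([BR, Théorème 6.9]). Let $\overline{\mathcal H}_{g,G,\xi,\eta}$ be the stack of $G$-curves whose geometric fibres have stable action, Hurwitz datum $\xi$ and marking of type $\eta$. It is a Deligne–Mumford stack, smooth and proper over $\Lambda$, hence over $\mathbb Z[1/N]$. The forgetful map to $\mathcal M$ is representable, finite and unramified.

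For $\eta=0$ this is the stack $\overline{\mathcal H}_{g,G,\xi}$ of [BR]. In general it is their $\overline{\mathcal{HM}}_{g,G,\xi,\eta}$. We assume no relation between $\xi$ and $\eta$, so dihedral stabilizers at nodes are allowed. The inequality $\xi\le\eta$ says that $D$ contains all smooth ramification points and that no branches are exchanged. This is the case of admissible $G$-covers.

Bertin and Romagny call the construction of this compactification, together with its study, the principal contribution of their memoir. Their later results, such as the comparison with the Harris–Mumford stack and the tautological relations, are not our subject.

## 2. Earlier proofs, and what is new

Ekedahl [Ek, Theorem 3.2] proved the unmarked case without fixing $\xi$, checking properness by the valuative criterion. Abramovich, Corti and Vistoli [ACV, Theorems 3.0.2 and 4.3.2] treated admissible $G$-covers, using the properness of the stack of twisted stable maps [AV]. A direct proof of algebraicity for admissible covers is given in [CD+], with some nine pages on families of balanced nodal curves.

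Romagny [Ro] proved that fixed point stacks of linearly reductive groups on smooth stacks are smooth. This applies to the stack of all $G$-curves, but it does not address stability of the action or the Hurwitz datum.

The theorem is thus not new. Our contribution is to handle these two conditions by two identities for a single curve over a field. With notation defined below, they are
$$\#\{\text{orbits of unbalanced nodes}\}=\chi^G(\omega^{2})-\chi^G(\Omega\otimes\omega),\tag{1}$$
$$\chi_s(\omega^{m})=\sum_{\lambda\in\mu\smallsetminus\{1\}}f(s,\lambda)\,\frac{\lambda^m}{1-\lambda}.\tag{2}$$
Identity (1) shows at once that stability is open and closed. To my knowledge it has not been used to construct these stacks. Identity (2) recovers $\xi$ by inverting a Vandermonde matrix.

| Step | In [BR] | Here |
|---|---|---|
| Algebraicity | Hilbert schemes of pluricanonical curves | a closed subscheme of a power of $\mathrm{Aut}$ |
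| Smoothness | equivariant deformation theory (§5.1) | a barycentre |
| Stability and properness | Theorem 5.1, equivariant stable reduction, valuative criterion | identity (1) |
| Hurwitz datum | inversion of Chevalley–Weil, fixed-point divisors, collision of ramification points (§§3–4) | identity (2) |

The proof uses no twisted curves, no valuative criterion, no quotient curve and no equivariant normal form in a family. The marked and unmarked cases are proved together. Ekedahl's statement needs only Lemmas 1 and 2.

Several ingredients are known.

- Lemma 1 is standard; compare [BR, §5.1] and [Ro].
- The local computation behind (1) appears, for nodes without exchange of branches, in the dimension count of [ACV, §3]. Liu and Liu [LL] compute equivariant deformation spaces from $H^0(\omega^2)^G$.
- Constancy of characters in families is used in [Ek] and [BR].
- Lemma 3 is the classical Eichler–Lefschetz formula; see [Do] for positive characteristic. General formulas of this kind for singular curves are in [LL].

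We prove all four lemmas. The only substantial outside input is the theorem of Deligne–Mumford and Knudsen, which involves no group action and on which the earlier proofs of the theorem also rest.

## 3. Standard facts

**(A)** The stack $\mathcal M$ is a smooth and proper Deligne–Mumford stack [DM, Kn]. In particular, the automorphism schemes of its objects are finite and unramified.

**(B)** For a family of nodal curves $C/S$, the sheaf of differentials $\Omega$ and the dualizing sheaf $\omega$ are flat over $S$ and commute with base change. Indeed, $\omega$ is invertible. Étale locally $C$ is a hypersurface $h=0$ in $\mathbb A^2_S$, and $\Omega$ is the cokernel of $dh:\mathcal O_C\to\mathcal O_C^2$. This map is injective on each fibre, so its cokernel is flat.

**(C)** For an equivariant coherent sheaf $F$ on a projective curve over $k$, put
$$\chi^G(F)=\dim H^0(F)^G-\dim H^1(F)^G,\qquad \chi_s(F)=\operatorname{tr}(s,H^0(F))-\operatorname{tr}(s,H^1(F)).$$
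Here $\operatorname{tr}$ is the Brauer trace: the eigenvalues are viewed in $\mu$ and summed in $\mathbb Z[\zeta]$. Both functions are additive in exact sequences. *If $F$ is an $S$-flat equivariant coherent sheaf on a $G$-curve over a noetherian scheme $S$, their values on the geometric fibres are locally constant on $S$.*

This is the usual constancy of Euler characteristics. Take $S=\operatorname{Spec}A$, and let $K$ be the Čech complex of $F$ for a finite cover by invariant affine opens. For an idempotent $e\in\Lambda[G]$, the summand $eK$ is a bounded complex of flat $A$-modules with finitely generated cohomology. The Euler characteristic of its fibres is therefore locally constant [Mu, §5]. Apply this to the projectors onto the $G$-invariants and onto the eigenspaces of $s$.

## 4. Proof of the theorem

### All actions

**Lemma 1.** *The stack $\mathcal X$ of all $G$-curves is representable, finite and unramified over $\mathcal M$, and smooth over $\Lambda$. In particular, it is a smooth proper Deligne–Mumford stack.*

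*Proof.* Let $c\in\mathcal M(S)$. The homomorphisms $\rho:G\to\operatorname{Aut}_S(c)$ form the closed subscheme of $\operatorname{Aut}_S(c)^N$ defined by $\rho(st)=\rho(s)\rho(t)$. By (A), it is finite and unramified over $S$. The identity section of $\operatorname{Aut}_S(c)$ is open and closed, so faithfulness is an open and closed condition. This proves the first assertion.

For smoothness, let $A'\to A$ be a surjection of Artin local $\Lambda$-algebras whose kernel $I$ is killed by the maximal ideal. Let $(c,\rho)\in\mathcal X(A)$. Let $E$ be the set of isomorphism classes of pairs $(c',\phi)$, with $c'\in\mathcal M(A')$ and $\phi:c'|_A\xrightarrow{\sim}c$. By (A), these pairs have no nontrivial automorphisms, and $E$ is a nonempty affine space under $T\otimes I$. Here $T$ is the tangent space of $\mathcal M$ at the closed point.

The affine structure is functorial in $c$. So $G$ acts on $E$ by affine maps, through $s(c',\phi)=(c',\rho(s)\phi)$. Since $N$ is invertible, the barycentre of an orbit is a fixed point $(c',\phi)$. This means that each $\rho(s)$ lifts to an automorphism of $c'$. The lifts are unique, so they form an action. Thus $(c,\rho)$ lifts to $A'$. ∎

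### Stability is numerical

**Lemma 2.** *Identity (1) holds for every $G$-curve over $k$.*

*Proof.* The canonical map $\Omega\to\omega$ is an isomorphism away from the nodes. At a node $p$, the sheaf $\omega$ is generated by $w=(dx/x,\,-dy/y)$. The sheaf $\Omega$ is generated by $dx$ and $dy$, with the relation $x\,dy=-y\,dx$. The map is
$$dx\mapsto xw,\qquad dy\mapsto-yw.$$
Its cokernel at $p$ is the line spanned by $w$, on which $G_p$ acts by $\epsilon_p$. Its kernel is the line spanned by $x\,dy$, on which $G_p$ acts by $\epsilon_p\tau_p$.

Tensoring with $\omega$ multiplies both characters by $\epsilon_p$. So at $p$, the map $\Omega\otimes\omega\to\omega^2$ has cokernel the trivial character and kernel $\tau_p$. Each orbit of nodes therefore contributes one $G$-invariant section to the cokernel. It contributes one to the kernel if it is balanced, and none otherwise. Additivity of $\chi^G$ gives (1). ∎

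By (B) and (C), the right side of (1) is locally constant on $\mathcal X$. Hence **the $G$-curves with stable action form an open and closed substack $\mathcal X^{\rm st}\subset\mathcal X$.** By Lemma 1, it is smooth and proper.

### The Hurwitz datum is numerical

Suppose $s$ permutes $d>1$ direct summands of a vector space cyclically. Then it has trace zero on their sum, because it is conjugate there to $\zeta^{N/d}s$. So components and points moved by $s$ do not contribute to $\chi_s$.

**Lemma 3** (Eichler–Lefschetz). *Let $\langle s\rangle\subset G$ act on a smooth projective curve $Y$ over $k$, possibly disconnected, with $Y^s$ finite. Let $L$ be an equivariant line bundle. For $z\in Y^s$, let $\ell_z$ and $\lambda_z\neq1$ be the eigenvalues of $s$ on the fibre of $L$ and on the cotangent line. Then*
$$\chi_s(L)=\sum_{z\in Y^s}\frac{\ell_z}{1-\lambda_z}.$$

*Proof.* We may assume that $Y$ is connected. Let $\Delta(L)$ be the left side minus the right side. Replace $L$ by $L(-O)$, where $O$ is an orbit of $\langle s\rangle$. If $O$ has more than one point, neither side changes. If $O=\{z\}$, then $\ell_z$ becomes $\ell_z\lambda_z$, and both sides decrease by $\ell_z$. So $\Delta$ is unchanged by twisting with any invariant divisor.

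The action of $s$ on $k(Y)$ is diagonalizable and nontrivial. Choose $\varphi\in k(Y)^\times$ with $s\varphi=\alpha\varphi$ and $\alpha\ne1$. Its divisor is invariant. Multiplication by $\varphi$ identifies $L(-\operatorname{div}\varphi)$ with $L$, with the action of $s$ multiplied by $\alpha$. Hence $\Delta(L)=\alpha\Delta(L)$, and $\Delta(L)=0$. ∎

For a stable action over $k$, an element $s\ne1$ and $\lambda\in\mu\smallsetminus\{1\}$, put
$$f(s,\lambda)=\sum_{(H,\theta)\,:\,s\in H,\ \theta(s)=\lambda}r(H,\theta).$$
This is the number of smooth fixed points of $s$ with cotangent eigenvalue $\lambda$, plus, if $\lambda=-1$, twice the number of nodes whose branches $s$ exchanges.

**Lemma 4.** *For a stable action, identity (2) holds for all $s\neq1$ and $m\in\mathbb Z$. The datum $\xi$ determines all the numbers $\chi_s(\omega^m)$ with $s\ne1$, and is determined by those with $1\le m\le N-1$.*

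*Proof.* Let $\nu:Y\to C$ be the normalization. There is an exact sequence
$$0\to\omega^m\to\nu_*\nu^*\omega^m\to\bigoplus_{\text{nodes }p}Q_p\to0.$$
Here $Q_p=\omega^m\otimes(\nu_*\mathcal O_Y/\mathcal O_C)_p$ is a line on which $G_p$ acts by $\epsilon_p^{m+1}$. Apply Lemma 3 to $\nu^*\omega^m$. The fixed points of $s$ on $C$ contribute to $\chi_s(\omega^m)$ as follows.

- A smooth point with cotangent eigenvalue $\lambda$ contributes $\lambda^m/(1-\lambda)$.
- A node whose branches are preserved has eigenvalues $a$ and $a^{-1}$. It contributes
$$\frac1{1-a}+\frac1{1-a^{-1}}-1=0.$$
- A node whose branches are exchanged has no fixed point above it. It contributes
$$-(-1)^{m+1}=2\cdot\frac{(-1)^m}{1-(-1)}.$$

Summing gives (2), so $\xi$ determines the traces.

Conversely, the Vandermonde matrix $(\lambda^m)$, with $\lambda\in\mu\smallsetminus\{1\}$ and $1\le m\le N-1$, is invertible over $\mathbb Q(\zeta)$. So these traces determine $f$. If $s$ generates $H$, then $f(s,\theta(s))$ equals $r(H,\theta)$ plus terms $r(H',\theta')$ with $H'\supsetneq H$. By descending induction on $H$, the function $f$ determines $r$, and hence $\xi$. ∎

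### Conclusion

By Lemma 4 and (C), the datum $\xi$ is locally constant on $\mathcal X^{\rm st}$.

The type $\eta$ is also locally constant. Étale locally on the base, $D$ is a disjoint union of sections permuted by $G$. The stabilizer of a section acts on its conormal bundle by $N$-th roots of unity, and these are locally constant.

Therefore $\overline{\mathcal H}_{g,G,\xi,\eta}$ is open and closed in $\mathcal X^{\rm st}$, and hence in $\mathcal X$. The theorem follows from Lemma 1. ∎

**Remark.** Lemmas 1 and 2 and the constancy of $\chi^G$ do not use $\zeta$. So $\mathcal X^{\rm st}$ is already defined, smooth and proper over $\mathbb Z[1/N]$. If $(\xi,\eta)$ is invariant under a subgroup $\Gamma\subset\operatorname{Gal}(\mathbb Q(\zeta)/\mathbb Q)$, the open and closed substack $\overline{\mathcal H}_{g,G,\xi,\eta}$ descends to $\Lambda^\Gamma$. Numbering the points or the orbits of $D$ gives a finite étale cover, so the theorem also holds for those variants.

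## 5. Consequences

Nothing in this section is used above. The first corollary contains the inversion of the Chevalley–Weil formula [BR, Théorème 3.6]. It holds for nodal curves as well, with an explicit range of exponents.

**Corollary 5.** *Fix $g$ and $\eta$. For stable actions, the datum $\xi$ determines the Brauer characters of $H^0(C,\omega(D)^m)$ for all $m\ge1$. It is determined by those with $m\le N-1$.*

*Proof.* By duality, $H^1(\omega(D)^m)=0$ unless $m=1$ and $D=\emptyset$, in which case it is the trivial representation. The character of $\omega(D)^m/\omega^m$ depends only on $\eta$ and $m$. The dimensions are given by Riemann–Roch. Now apply Lemma 4. ∎

The second corollary contains [BR, Théorème 5.1]. The argument for density is the standard one.

**Corollary 6.** *A $G$-curve over $k$ is a specialization of smooth $G$-curves if and only if its action is stable. Its Hurwitz datum is then that of any smoothing. In $\overline{\mathcal H}_{g,G,\xi,\eta}$, the singular curves form a normal crossings divisor relative to $\Lambda$, so the smooth curves are dense in every fibre.*

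*Proof.* A specialization of smooth $G$-curves lies in the closed substack $\mathcal X^{\rm st}$, on which $\xi$ is locally constant.

Conversely, take a stable action on $(C,D)$, and let $T$ be the tangent space of $\mathcal M$ there. We use the usual description of the boundary of $\mathcal M$ ([DM, §1], [Kn]). Each node $p$ persists along a smooth divisor $t_p=0$. The differentials $dt_p$ are the components of a natural surjection $T\to\bigoplus_pT_p$, where $T_p$ is the tensor product of the tangent lines to the two branches.

By the proof of Lemma 1, the tangent space of $\mathcal X$ is $T^G$. The group $G_p$ acts on $T_p$ by $\tau_p^{-1}=1$. Taking invariants is exact, so $T^G$ surjects onto $\bigoplus_pT_p$, with $p$ now running over one node in each orbit. The corresponding $t_p$ are thus part of a system of coordinates on $\mathcal X$ over $\Lambda$. Nodes in one orbit persist along the same locus of $\mathcal X$, so the boundary is $\prod t_p=0$. ∎

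The last corollary contains the projectivity statement of [BR, §6.3] and [BR, Proposition 6.11].

**Corollary 7.** *The coarse space of $\overline{\mathcal H}_{g,G,\xi,\eta}$ is projective over $\Lambda$. All geometric fibres of the stack have the same number of irreducible components, and their loci of smooth curves have that same number.*

*Proof.* The coarse space exists and is proper [KM]. By the theorem, it is quasi-finite, hence finite, over the coarse space of $\mathcal M$, which is projective [Kn].

The geometric fibres of a smooth proper stack over a connected noetherian base all have the same number of connected components [DM, Theorem 4.17]. These components are smooth, hence irreducible. Each meets the locus of smooth curves, by Corollary 6. ∎
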